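\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\title{The Hawking force and the evaporation of near-extremal dumb holes: an exact solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We realise extremal and near-extremal dumb holes in a one-dimensional gas of impenetrable bosons and solve for the back-reaction of their radiation, non-perturbatively and at all times. The radiation exerts a retarding force on the fluid, which we obtain with no free parameter. In the hydrodynamic limit this force is linear in the Hawking temperature, $F_H=(\ln 3/\pi)\,m(c_\infty-v_\infty)k_BT_H/\hbar$, where $c_\infty$ and $v_\infty$ are the asymptotic sound and flow speeds. Close to extremality it crosses over to a strictly positive value, and we derive one formula that is valid uniformly through the crossover. We also find the velocity field during the whole evaporation, and the exponent of the evaporation time in closed form. The fluid slows down and the supersonic region disappears, but the dumb hole does not cool to an extremal one.
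\end{abstract}

\section{Introduction}

Unruh showed in 1981 that the surface at which a fluid becomes supersonic should radiate sound at a temperature fixed by the velocity gradient \cite{unruh}. Such dumb holes are now a standard part of analogue gravity \cite{review}, and their temperature has been measured in a Bose--Einstein condensate \cite{nova}.

Much less is known about what the radiation does to the flow. Balbinot \textit{et al.} \cite{balbinot} treated a Laval nozzle to first order in $\hbar$, for times short compared with the inverse surface gravity. They found that the fluid slows down and the hole cools. They conjectured that it approaches a zero-temperature state, like a near-extremal Reissner--Nordstr\"om black hole, and noted that their regularisation should be checked in a microscopic theory. Microscopic back-reaction equations have since been derived for dilute condensates \cite{schutzhold,baak} and applied to stationary dumb holes \cite{ciliberto,kuroki}. These results are also perturbative, and they do not follow a dumb hole to the end of its life.

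Pandey \cite{pandey} recently proposed the profile $v_0=c_s(\cos x+\beta)$ as a near-extremal dumb hole, with $\beta=0$ the extremal case. That paper suggested that phonon emission produces a ``Hawking force'' which drives the flow towards extremality. From the Stefan--Boltzmann law it estimated $F_H\propto\beta T_H^4/\epsilon$, where the radiated energy $\epsilon$ is undetermined and the fluid is assumed to slow down uniformly. A bottom-up derivation was left open.

In this paper we ask whether there is a quantum fluid in which this problem can be solved exactly. We shall see that the gas of impenetrable bosons, whose density and current are those of free fermions \cite{girardeau}, is one. The force exists. It is linear in $T_H$ and does not vanish at extremality (equations (\ref{ln3}) and (\ref{main})). The slowing down starts at the horizons and spreads inwards (equation (\ref{vlaw})), and it is complete after a finite time (equation (\ref{life})).

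Several ingredients are taken from earlier work. Giovanazzi \cite{giovanazzi} introduced this fluid as a dumb hole and identified its Hawking radiation with scattering at the top of a barrier. Parola, Tettamanti and Cacciatori \cite{parola,formation} solved the formation of horizons at a step or a single barrier, and showed that the emission need not be thermal. The drag on an impurity was expressed through its reflection coefficient in \cite{cherny}. The semiclassical scattering matrix of two fixed, equally high barriers is due to Fujii\'e and Ramond \cite{fujiie}. To our knowledge the force law, its continuation through the merging of the horizons, and the evaporation law are new.

The plan is the following. In section 2 we construct the dumb holes and their quantum state. In section 3 we calculate the Hawking force, and in section 4 we follow the evaporation. Section 5 contains a summary and some comments.

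\section{Extremal and near-extremal dumb holes in a quantum fluid}

We start with impenetrable bosons of mass $m$ on a line, in a static potential $V(x)$. We measure lengths in units of the scale $\ell$ of the flow and speeds in units of the sound speed $c_s$ at the horizons, and we set $m=k_B=1$. Then $\hbar$ stands for $\hbar/(mc_s\ell)=1/(\pi n_h\ell)$, where $n_h$ is the density at the horizons. The hydrodynamic limit is $\hbar\to0$.

In this limit the gas has sound speed $c=\pi\hbar n$ and enthalpy $c^2/2$. Let it flow from positive to negative $x$ with speed $v$. Up to a conformal factor the acoustic metric is
\begin{equation}
ds^2=-c^2dt^2+(dx+v\,dt)^2 ,
\end{equation}
and sound travels upstream with velocity $w=c-v$. We give $w$ the form that it has in \cite{pandey}, over one period:
\begin{equation}
w(x)=\begin{cases}1-\beta-\cos x, & |x|\le\pi,\\ w_\infty=2-\beta, & |x|\ge\pi,\end{cases}
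\qquad 0\le\beta<1 .
\end{equation}
A stationary flow must keep both $cv$ and $(v^2+c^2)/2+V$ constant. These conditions are met by
\begin{equation}\label{flow}
c_0=\frac{W+w}{2},\qquad v_0=\frac{W-w}{2},\qquad V=-\frac{w^2}{2},\qquad W=\sqrt{w^2+4}.
\end{equation}
There is a black hole horizon at $x=\theta$ and a white hole horizon at $x=-\theta$, where $\cos\theta=1-\beta$. The surface gravity and the Hawking temperature are
\begin{equation}
\kappa=w'(\theta)=\sin\theta,\qquad T_H=\frac{\hbar\kappa}{2\pi}.
\end{equation}
At $\beta=0$ the horizons merge and the dumb hole is extremal. The classical flow feels no net force, since $-V'c_0=ww'(W+w)/2$ is the derivative of a function of $w$.

We now need a quantum state with this flow. By the Bose--Fermi mapping \cite{girardeau}, the exact density $n$ and current $J$ are those of a fermionic one-body density matrix $0\le\gamma\le1$ evolving with
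\begin{equation}
H=-\frac{\hbar^2}{2}\frac{d^2}{dx^2}-\frac{w^2}{2}.
\end{equation}
Since $|w|\le w_\infty$, there are no bound states. Let $\psi_E^\pm$ be the scattering states incident from $\pm\infty$, normalised to $\delta(E-E')$, so that their incident flux is $1/2\pi\hbar$. Let $R(E)$ be the reflection probability and $P$ the projector onto $H<0$.

The potential has two maxima, $V(\pm\theta)=0$, with a well between them. Let $\phi_j$ be the real normalised eigenfunctions of $H$ on $(-\theta,\theta)$, with hard walls, that have energies $E_j<0$. We extend them by zero. Our state is
\begin{equation}\label{state}
\gamma(t)=P+\int_0^2 dE\,|\psi_E^+\rangle\langle\psi_E^+|-\sum_j|h_j(t)\rangle\langle h_j(t)|,
\qquad h_j(t)=e^{-iHt/\hbar}P\phi_j .
\end{equation}
The sum lies between $0$ and $P$, so $0\le\gamma\le1$. We call the $h_j$ vacancies; there are none at $\beta=0$.

Equation (\ref{state}) solves the equation of motion exactly. The fluid has not been split into a background and phonons, so all back-reaction is included. The incoming momenta fill the interval $(-W_\infty,w_\infty)$, which is the ground state of the uniformly moving fluid. No radiation is sent in, as in the Unruh state.

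To check that $\gamma(0)$ is our dumb hole we use two standard semiclassical facts \cite{dimassi,helffer}. We write $a_+=\max(a,0)$ and $k_E(x)=\sqrt{(-2E-w^2)_+}$, and keep $\beta$ fixed.
\begin{enumerate}
\item[(i)] \textit{Weyl's law.} The density of the projector onto energies below $E$, multiplied by $\pi\hbar$, tends to $\sqrt{(w^2+2E)_+}$. This holds for $H$, and on $(-\theta,\theta)$ for the problem with walls. Here and below, densities converge after integration against a continuous function of compact support.
\item[(ii)] \textit{States in a single well.} Fix $\delta>0$ and let $E_j\le-\delta$. Move the walls to $\pm X$, where $X\ge\theta$ stays a fixed distance short of the outer turning point. Then there are an eigenvalue $\tilde E$ and a normalised eigenfunction $u$ with $|\tilde E-E_j|+\|u-\phi_j\|$ exponentially small in $1/\hbar$, and
\begin{equation}\label{agmon}
|u(x)|+|u'(x)|\le\exp\Big[-\frac1\hbar\Big(\int_0^{|x|}k_{E_j}\,dx'-o(1)\Big)\Big].
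\end{equation}
These estimates are uniform in $j$.
\end{enumerate}

By (ii), cutting $\phi_j$ off smoothly near the walls gives a function on which $H-E_j$ is exponentially small. The energy distribution of $\phi_j$ therefore concentrates at $E_j$, and $\|P\phi_j-\phi_j\|\to0$. By (i), the fraction of vacancies with $E_j>-\delta$ vanishes with $\delta$.

For $E\ge\delta$ there are no turning points, so $R\to0$ and $2\pi\hbar|\psi_E^+|^2\to(w^2+2E)^{-1/2}$. The range $0<E<\delta$ is negligible by (i). The three terms of (\ref{state}) thus give
\begin{equation}\label{n0}
\pi\hbar\,n(x,0)\to|w|+\frac{W-|w|}{2}-|w|\,\mathbf 1_{|x|<\theta}=c_0 .
\end{equation}
Since $P$ and $P\phi_j$ are real, only the second term carries a current at $t=0$, and
\begin{equation}\label{current}
\pi\hbar|J|=\frac12\int_0^2(1-R)\,dE\to1=c_0v_0 .
\end{equation}
The state (\ref{state}) therefore starts as the dumb hole (\ref{flow}). Its interior is supersonic because the levels of the well are empty.

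\section{The Hawking force}

The rate at which the fluid gains momentum in the $+x$ direction, that is against the flow, is $F_H=-\int V'n\,dx$. The first and third terms of (\ref{state}) have even densities at all times, because each $\phi_j$ has definite parity. As $V'$ is odd, they do not contribute.

For the second term put $p(x)=\sqrt{w^2+2E}$. The Schr\"odinger equation gives
\begin{equation}
-V'|\psi|^2=\frac{d}{dx}\,\frac{\hbar^2|\psi'|^2+p^2|\psi|^2}{2}.
\end{equation}
For $\psi=\psi^+_E$ the quantity being differentiated equals $p_\infty(1+R)/2\pi\hbar$ upstream and $p_\infty(1-R)/2\pi\hbar$ downstream. Hence, exactly and at every time,
\begin{equation}\label{exact}
F_H=\frac1{\pi\hbar}\int_0^2\sqrt{w_\infty^2+2E}\;R(E)\,dE .
\end{equation}
This has the same form as the impurity drag in \cite{cherny}. Here $R(E)$ is the occupation of the outgoing upstream states above the Fermi level, which is the spectrum of Hawking particles \cite{giovanazzi}.

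We would like to evaluate (\ref{exact}) as $\hbar\to0$, uniformly in $\beta$. For this we introduce
\begin{equation}\label{scales}
\xi=(2\hbar)^{1/3},\qquad T_q=\frac{\hbar\xi}{2\pi},\qquad z=\frac{T_H}{T_q}=\frac\kappa\xi .
\end{equation}
We first need a bound on $R$ that survives the merging of the horizons. For $E>0$ we use the Liouville transformation \cite{olver}. Let $\sigma=\hbar^{-1}\int^xp\,dx$ and define $a(x)$, $b(x)$ by
\begin{equation}
p^{1/2}\psi=ae^{i\sigma}+be^{-i\sigma},\qquad \frac{d}{d\sigma}(p^{1/2}\psi)=i(ae^{i\sigma}-be^{-i\sigma}).
\end{equation}
The equation $\hbar^2\psi''+p^2\psi=0$ is then equivalent to
\begin{equation}\label{system}
\frac{d}{dx}\begin{pmatrix}a\\b\end{pmatrix}
=\frac{iG}{2}\begin{pmatrix}1&e^{-2i\sigma}\\-e^{2i\sigma}&-1\end{pmatrix}\begin{pmatrix}a\\b\end{pmatrix},
\qquad G=\hbar\Big(\frac{5w^2w'^2}{4p^5}-\frac{w'^2+ww''}{2p^3}\Big).
\end{equation}
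The transfer matrix of this system over any interval satisfies
\begin{equation}\label{transfer}
M=\begin{pmatrix}A&B\\ \bar B&\bar A\end{pmatrix},\qquad |A|^2-|B|^2=1,\qquad \|M-1\|\le e^{\int|G|dx}-1 .
\end{equation}
Over the whole line, $R=|B|^2/(1+|B|^2)$.

Let $r=\big||x|-\theta\big|$ be the distance to the nearer horizon, and let $C$ denote constants independent of $\hbar$, $\beta$ and $E$. For $|x|<\pi$ we have $|w''|\le1$ and
\begin{equation}\label{wbounds}
\begin{aligned}
w'^2&=\kappa^2+2w\cos\theta-w^2\le\kappa^2+2|w|,\\
|w|&=2\sin\frac{|x|+\theta}{2}\,\sin\frac r2\ \ge\ \frac{r\max(\kappa,r)}{C}.
\end{aligned}
\end{equation}
The first line and $|w|\le p$ give $|G|\le\hbar(\kappa^2p^{-3}+2p^{-2})$, while $G=0$ for $|x|>\pi$. Using $|w|\ge\kappa r/C$ in the first term and $|w|\ge r^2/C$ in the second, we get $\int|G|\,dx\le C(\hbar\kappa/E+\hbar/E^{3/4})$. Together with (\ref{transfer}) and $R\le1$ this gives
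\begin{equation}\label{dom}
R(E)\le C\min\Big\{1,\ \Big(\frac{T_H}{E}\Big)^2+\Big(\frac{T_q}{E}\Big)^{3/2}\Big\}.
\end{equation}
If $E$ is measured in units of $\max(T_H,T_q)$, the right side is bounded by a fixed integrable function. By dominated convergence we may then take limits under the integral (\ref{exact}), and replace the square root by $w_\infty$. Using $p\ge|w|$ instead, we find that the region far from the horizons scatters weakly:
\begin{equation}\label{tail}
\int_{r>D}|G|\,dx\le C\hbar\,\min\Big\{\frac1{\kappa D^2}+\frac1{\kappa^2D},\ \ \frac{\kappa^2}{D^5}+\frac1{D^3}\Big\}.
\end{equation}

Consider first any sequence with $\hbar\to0$ and $z\to\infty$. This includes every fixed $\beta>0$. Put $E=\hbar\kappa\nu$ and $x=\pm\theta+y\sqrt{\hbar/\kappa}$. On $|y|\le K$ the function $w/\sqrt{\hbar\kappa}$ tends to $\pm y$ together with two derivatives, because its second derivative is at most $(2z^3)^{-1/2}$. The Schr\"odinger equation becomes
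\begin{equation}\label{parabolic}
\psi_{yy}+(y^2+2\nu)\psi=0 .
\end{equation}
By the first bound in (\ref{tail}), the rest of the line contributes at most $C/K$ to $\int|G|$, and the same is true of (\ref{parabolic}). We take the limit along the sequence and then let $K\to\infty$. The transfer matrix of each half-line, with $\sigma$ measured from its own horizon, tends to the transfer matrix $M_\nu$ of (\ref{parabolic}). This matrix is continuous in $\nu>0$. The parabolic barrier reflects with probability $1/(1+e^{2\pi\nu})$ \cite{kemble}, so
\begin{equation}
|B_\nu|^2=q,\qquad |A_\nu|^2=1+q,\qquad q=e^{-2\pi\nu}=e^{-E/T_H}.
\end{equation}
The two origins of $\sigma$ differ by $\Sigma=\hbar^{-1}\int_{-\theta}^\theta p\,dx$. The full transfer matrix is therefore $M_\nu\,\mathrm{diag}(e^{i\Sigma},e^{-i\Sigma})\,M_\nu+o(1)$, and
\begin{equation}\label{fabry}
R=1-\frac1{1+4q(1+q)\cos^2(\Sigma+\arg A_\nu)}+o(1).
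\end{equation}
This is the two-barrier interference studied in \cite{fujiie}, here with barriers that are allowed to approach each other.

Between the horizons $|w'|\le\kappa$, so $|w|\le\kappa r$ and
\begin{equation}\label{phase}
\frac{d\Sigma}{d\nu}=\kappa\int_{-\theta}^{\theta}\frac{dx}{p}\ \ge\ 2\,\mathrm{arsinh}\sqrt{z^3/\nu}\ \to\ \infty .
\end{equation}
This derivative is also monotonic in $\nu$. An integration by parts then shows that $\int e^{il\Sigma}d\nu\to0$ over any bounded interval, for every integer $l\ne0$. On a compact interval of $\nu>0$, the leading term of (\ref{fabry}) is a uniform limit of trigonometric polynomials in $\Sigma$ whose coefficients are step functions of $\nu$. Under the integral it can therefore be replaced by its average over $\Sigma$. The average of $1/(1+\lambda\cos^2\Sigma)$ is $(1+\lambda)^{-1/2}$, and $1+4q(1+q)=(1+2q)^2$, so
\begin{equation}\label{spectrum}
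\overline R(E)=\frac{2q}{1+2q}=\frac{1}{1+\frac12e^{E/T_H}} .
\end{equation}
The averaged spectrum is a Fermi--Dirac distribution at the Hawking temperature. The white hole horizon shifts its chemical potential by $T_H\ln2$. Since $\int_0^\infty\overline R\,dE=T_H\ln3$, we obtain, with units restored,
\begin{equation}\label{ln3}
F_H=\frac{\ln3}{\pi}\,\frac{m(c_\infty-v_\infty)\,k_BT_H}{\hbar}\,\big(1+o(1)\big),\qquad T_H/T_q\to\infty .
\end{equation}

Consider next a sequence with $\hbar\to0$ and $z\to z_0<\infty$. The horizons can no longer be treated separately. Put $x=\xi y$ and $E=T_q\varepsilon$. On bounded intervals of $y$ the function $2w/\xi^2$ tends to $y^2-z_0^2$ together with two derivatives, and the Schr\"odinger equation becomes
\begin{equation}\label{quartic}
\psi_{yy}+\Big[(y^2-z_0^2)^2+\frac{2\varepsilon}{\pi}\Big]\psi=0 .
\end{equation}
For this equation $G$ falls off as $y^{-4}$, so it has a well-defined reflection probability $\mathcal R(z_0,\varepsilon)$. By the second bound in (\ref{tail}), the region $r>K\xi$ contributes at most $C(z^2K^{-5}+K^{-3})$ to $\int|G|$. Hence $R\to\mathcal R$, and by (\ref{dom})
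\begin{equation}\label{Phi}
\frac{\pi\hbar F_H}{w_\infty T_q}\to\Phi(z_0),\qquad \Phi(z)=\int_0^\infty\mathcal R(z,\varepsilon)\,d\varepsilon<\infty .
\end{equation}

The function $\Phi$ is strictly positive. The solutions of (\ref{quartic}) that behave as $|y|^{-1}e^{\pm i(y^3/3-z_0^2y)}$ at either end are entire in $\varepsilon$, so $\mathcal R$ is real analytic for all real $\varepsilon$. It tends to $1$ as $\varepsilon\to-\infty$, where the barrier becomes opaque. Its zeros are therefore isolated.

It remains to join the two regimes. Given any sequence $z_i$, equation (\ref{Phi}) lets us choose $\hbar_i<1/i$ so that, at $z=z_i$, the ratio $\pi\hbar F_H/w_\infty T_q$ is within $1/i$ of $\Phi(z_i)$. Applying (\ref{Phi}) and (\ref{ln3}) to such sequences shows that $\Phi$ is continuous and that $\Phi(z)/z\to\ln3$ as $z\to\infty$. Finally, every sequence of parameters with $\hbar\to0$ has a subsequence of one of our two kinds.

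We have therefore shown that, as $\hbar\to0$ and \emph{uniformly in} $0\le\beta<1$,
\begin{equation}\label{main}
\boxed{\ F_H=\frac{w_\infty}{\pi\hbar}\,T_q\,\Phi\Big(\frac{T_H}{T_q}\Big)\big(1+o(1)\big),\qquad \Phi>0,\qquad \lim_{z\to\infty}\frac{\Phi(z)}{z}=\ln3 .\ }
\end{equation}
In particular the extremal dumb hole feels the force $F_H\simeq\pi^{-2}\Phi(0)(2\hbar)^{1/3}$, although its Hawking temperature is zero.

The linear law has a simple explanation. A thermal flux of phonons in one dimension would carry momentum at the much smaller rate $\pi T_H^2/12\hbar w_\infty$. But the partner of a Hawking particle cannot leave through the white hole horizon as a soft phonon. It leaves as an empty state deep in the Fermi sea. Each pair thus changes the momentum of the fluid by $2w_\infty$, and pairs are made at the rate $T_H\ln3/2\pi\hbar$.

As a check that the force belongs to the horizons, we can fill the states $\psi_E^-$ up to an energy $\Delta>0$. This makes the flow subsonic at $\pm\theta$, with $c-v=\sqrt{2\Delta}$. The lower limit in (\ref{exact}) becomes $\Delta$, and at fixed $\Delta/T_H$ the factor $\ln3$ in (\ref{ln3}) becomes $\ln(1+2e^{-\Delta/T_H})$. The force switches off exponentially.

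\section{How does the dumb hole evaporate?}

We now ask where the fluid slows down, and how quickly. Only the vacancies in (\ref{state}) depend on time. Their escape through a horizon is the part of the Hawking flux that lies below the Fermi level \cite{giovanazzi}, and a near-extremal dumb hole has only finitely many of them.

Fix $0<\beta<1$ and define the barrier action
\begin{equation}
S(E)=\int_0^\infty k_E(x)\,dx,\qquad -\beta^2/2\le E\le0 .
\end{equation}
It decreases continuously and strictly from $S_*=S(-\beta^2/2)$ to $0$. Since $\beta^2-w^2=4\sin^2\frac x2\,(\beta-\sin^2\frac x2)$, the substitution $y=\cos\frac x2$ gives
\begin{equation}\label{Sstar}
S_*=4\int_{\sqrt{1-\beta}}^1\sqrt{y^2-1+\beta}\;dy=2\Big[\sqrt\beta-(1-\beta)\,\mathrm{artanh}\sqrt\beta\Big].
\end{equation}
We shall look at times $t=e^{\tau/\hbar}$ with $\tau>0$ fixed, and average over the interval $[t,2t]$. Define $E_\tau$ by
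\begin{equation}
2S(E_\tau)=\min(\tau,2S_*).
\end{equation}
Gamow's formula suggests that the vacancies above $E_\tau$ have escaped and those below it have not. We now prove both statements.

We first bound the scattering states. Let $f=w^2+2E$ and $g=\sqrt{f^2+\zeta^4}$, with $\zeta>0$ fixed, and put $\mathcal N=g|\psi|^2+\hbar^2|\psi'|^2$. The Schr\"odinger equation gives $\mathcal N'=g'|\psi|^2+2(g-f)\,\mathrm{Re}\,\bar\psi\psi'$. Since $(g-f)/\sqrt g\le2k_E+2\zeta$, it follows that
\begin{equation}
|\mathcal N'|\le\Big(\frac{|g'|}{g}+\frac{2k_E+2\zeta}{\hbar}\Big)\mathcal N .
\end{equation}
For $|x|\ge\pi$ the scattering states have $\mathcal N=O(1/\hbar)$. We integrate inwards and use that $\zeta$ is arbitrary. This gives
\begin{equation}\label{growth}
|\psi^\pm_E(x)|\le\exp\Big[\frac1\hbar\Big(\int_{|x|}^\infty k_E\,dx'+o(1)\Big)\Big],
\end{equation}
uniformly in $x$, and in $E$ on compact subsets of $(-w_\infty^2/2,\infty)$.

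Take a vacancy with $E_\tau+\delta\le E_j\le-\delta$. By section 2 it differs by $o(1)$ in norm, at all times, from a wave packet
\begin{equation}
h(x,t')=\sum_\pm\int_{|E-E_j|<\delta/2}\alpha_\pm(E)\,\psi_E^\pm(x)\,e^{-iEt'/\hbar}\,dE,\qquad \sum_\pm\int|\alpha_\pm|^2dE\le1 .
\end{equation}
We apply Plancherel's theorem in time, as in Kato's smoothing argument \cite{kato}. With (\ref{growth}) it gives
\begin{equation}
\frac1t\int_t^{2t}|h(x,t')|^2dt'\le\frac{2\pi\hbar}{t}\int\Big|\sum_\pm\alpha_\pm\psi_E^\pm(x)\Big|^2dE
\le e^{[2S(E_\tau+\delta/2)-\tau+o(1)]/\hbar}.
\end{equation}
The exponent is negative. These vacancies have left every bounded region.

Now take a vacancy with $E_j\le E_\tau-\delta$. There is an $\eta>0$, independent of $j$ and $\hbar$, with $2S(E_j)\ge\tau+3\eta$. Place $X$ a small distance $\rho$ short of the outer turning point. We choose $\rho$, again independently of $j$ and $\hbar$, so that $X>\theta$ and $\int_X^\infty k_E\,dx\le\eta/2$ whenever $|E-E_j|\le\rho$. Let $u$ and $\tilde E$ be as in (ii). Green's identity reads
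\begin{equation}
(E-\tilde E)\,\langle\psi^\pm_E|u\rangle=\frac{\hbar^2}{2}\Big[\overline{\psi_E^\pm}\,u'\Big]_{-X}^{X}.
\end{equation}
By (\ref{agmon}) and (\ref{growth}), the energy distribution $\mu(E)=\sum_\pm|\langle\psi_E^\pm|u\rangle|^2$ obeys
\begin{equation}
\mu(E)\le\frac{e^{-(\tau+\eta-o(1))/\hbar}}{(E-\tilde E)^2},\qquad |E-E_j|\le\rho .
\end{equation}
Its weight outside this window is $o(1)$, by section 2. Therefore, for all $0\le t'\le2t$,
\begin{equation}
\begin{aligned}
\big\|e^{-i(H-\tilde E)t'/\hbar}u-u\big\|^2&=\int4\sin^2\frac{(E-\tilde E)t'}{2\hbar}\,\mu(E)\,dE\\
&\le\frac{2\pi t'}{\hbar}\,e^{-(\tau+\eta-o(1))/\hbar}+o(1)\ \to\ 0 .
\end{aligned}
\end{equation}
Up to a phase and an error $o(1)$, these vacancies are still in their initial states $\phi_j$.

By (i), the vacancies not covered by either case are a fraction that vanishes with $\delta$. Applying (i) to the surviving ones and letting $\delta\to0$, we find that (\ref{n0}) is replaced by
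\begin{equation}
\pi\hbar\,\bar n\to\frac{W+|w|}{2}-\sqrt{(w^2+2E_\tau)_+}\ \mathbf 1_{|x|<\theta},
\end{equation}
where the bar is the time average. By the continuity equation, each vacancy adds at most $1/t$ to the averaged current. There are $O(1/\hbar)$ of them, so $\pi\hbar|\bar J|\to1$ as in (\ref{current}).

We have thus found the speed $|\bar J|/\bar n$ of the fluid throughout the evaporation. As $\hbar\to0$ at fixed $\tau=\hbar\ln t$, it tends to $v_0(x)$ outside the horizons, and between them it tends to
\begin{equation}\label{vlaw}
\boxed{\ v(x,\tau)=\frac{2}{W+|w|-2\sqrt{(w^2+2E_\tau)_+}}\ .\ }
\end{equation}

As $\tau\to0$ this is the initial speed $v_0$. It then decreases monotonically, and at the point $x$ it reaches its final value when $2E_\tau=-w(x)^2$. The relaxed region thus spreads inwards from the two horizons. For small $\tau$ we have $S\simeq\pi|E|/\kappa$, so $E_\tau\simeq-T_H\ln t$. The process ends at $\tau=2S_*$, so by (\ref{Sstar}) the evaporation time obeys
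\begin{equation}\label{life}
\boxed{\ \hbar\ln t_{\rm evap}\to4\Big[\sqrt\beta-(1-\beta)\,\mathrm{artanh}\sqrt\beta\Big]=\frac83\beta^{3/2}+O(\beta^{5/2}).\ }
\end{equation}
For small $\beta$ this reads $\ln t_{\rm evap}\simeq\frac{4\sqrt2}{3}(T_H/T_q)^3$.

The final flow has $c-v=|w|$. Between the horizons the flow speed and the sound speed have exchanged their initial values, so the fluid has slowed past the speed of sound. What remains is a subsonic flow with two sonic points, at which the gradient is still $\kappa$ in magnitude. It continues to emit the spectrum (\ref{spectrum}), fed by the incoming stream. That a flow with no trapped region can radiate was pointed out, for a prescribed background, in \cite{notrapped}.

These results do not depend on the fine details of the initial state. By unitarity, a change of $\gamma(0)$ with trace norm $o(1/\hbar)$ leaves (\ref{vlaw}) unchanged. Since $H$ has only absolutely continuous spectrum, any change of finite trace norm disperses, and the force returns to (\ref{exact}) as $t\to\infty$.

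\section{Summary and discussion}

First, we embedded the horizon profile of \cite{pandey} in an exact time-dependent state of a quantum fluid. Second, we derived the Hawking force. It is given exactly by (\ref{exact}) and in the hydrodynamic limit by (\ref{main}). It is linear in $T_H$ well above the temperature $T_q\propto\hbar^{4/3}$, and it stays positive below it. Third, we obtained the velocity field (\ref{vlaw}) during the whole evaporation, and the lifetime (\ref{life}).

The force and the local slowing down, which were identified with each other in \cite{pandey}, turn out to be distinct effects. The force comes from the radiation above the Fermi level and is constant in time. The slowing down comes from the radiation below it, and occurs because the interior becomes denser at fixed current. We close with three comments.

\begin{itemize}
\item The fluid slows down and the supersonic region shrinks, as in the short-time calculation of \cite{balbinot}. However, the temperature does not fall and the end point is not extremal. Our fluid and geometry differ from theirs, so we do not contradict that calculation. Our solution does show that the conjectured cooling to extremality is not a general property of dumb holes.

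\item The thermal description fails when $T_H$ is of order $T_q$. This is reminiscent of near-extremal black holes \cite{preskill,brown}, although we claim no common mechanism. Non-thermal emission from extended sonic regions has also been found in Bogoliubov theory \cite{thick}. The crossover is not remote: for $n_h\ell=20$, equation (\ref{scales}) gives $T_H=T_q$ at $\beta\approx0.05$. The phase in (\ref{phase}) winds only logarithmically fast, so we expect the approach to (\ref{ln3}) to be slow. At moderate densities one should use (\ref{exact}).

\item We have treated impenetrable bosons in one dimension, with a fixed potential and a zero-temperature inflow. The lifetime is determined to exponential accuracy and at fixed $\beta$. In a weakly interacting condensate a pair of horizons can act as a laser \cite{laser}, and we have not shown that our laws hold there. The argument for a force proportional to the rate of emission uses only the momentum of the escaping partner, so it would be interesting to test it at finite coupling.
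\end{itemize}

\section*{Data Availability Statement}

This work is analytical, and no data were generated or analysed.

\end{document}
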